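\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Stable normal forms of $\Z$-graded $Q$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kotov, Laurent-Gengoux and Salnikov proved that a $\Z$-graded $Q$-manifold whose negative part is a given Koszul--Tate resolution is determined by its restriction to the zero locus of the curvature. We prove a comparison theorem that assumes nothing about the negative part, the base or the range of degrees. A morphism which is a quasi-isomorphism on tangent complexes and a homotopy equivalence on the leaves of the zero locus becomes an isomorphism near this locus once contractible pairs are added. In the Koszul--Tate case, the homotopy type of the zero locus $NQ$-variety is a complete invariant of stable isomorphism.
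\end{abstract}

\maketitle

\section*{Introduction}

In \cite{KLS}, Kotov, Laurent-Gengoux and Salnikov attach two objects to a $\Z$-graded $Q$-manifold: its negative part, and a positively graded $Q$-variety carried by the zero locus of the curvature. Their main theorem \cite[Theorem 3.20]{KLS} treats the case where the negative part is a Koszul--Tate resolution. The two objects can then be prescribed, and they determine $Q$ up to a diffeomorphism. Hancharuk and Louis \cite{HL} have since made the existence part effective, in an algebraic setting. The uniqueness part compares two vector fields on one graded manifold, with one and the same resolution. Our aim is to compare arbitrary $Q$-manifolds. Their bases and bundles may differ, their negative parts need not be resolutions, and their degrees may be unbounded in both directions.

Section \ref{sec:prel} fixes the conventions. We call a morphism a \emph{weak equivalence} if, along the zero locus, it is a quasi-isomorphism on tangent complexes, a bijection on the sets of leaves, and a homotopy equivalence on each leaf. We also define the $Q$-manifold $M\langle V\rangle$, obtained from $M$ by adding a bundle $V$ of contractible pairs. Section \ref{sec:tubes} proves existence and uniqueness of tubular neighborhoods of this form.

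Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}. Near the zero loci, a morphism $f\colon M\to N$ is a weak equivalence if and only if it is a homotopy equivalence, and if and only if it factors as
$$M\xrightarrow{\ \text{zero section}\ }M\langle V\rangle\;\cong\;N\times T[1]W\xrightarrow{\ \text{projection}\ }N .$$
For shifted tangent bundles these are the theorems of Whitehead and of Mazur \cite{Maz}. For non-positively graded manifolds of finite amplitude, the first equivalence follows from the inverse function theorem of Behrend, Liao and Xu \cite{BLX}; see also Amorim and Tu \cite{AT}. In these two cases there is, respectively, one leaf per component and one leaf per point of the zero locus. To our knowledge the general statement is new even for Lie algebroids.

In Section \ref{sec:KT} we return to the setting of \cite{KLS}. Two $Q$-manifolds with Koszul--Tate negative parts, over any two bases, are stably isomorphic exactly when their zero locus $NQ$-varieties are homotopy equivalent. We extend this statement, and the theorem of \cite{KLS} itself, to negative parts with bounded cohomology, and we show that the bound in the uniqueness statement is necessary. Examples close the section.

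\section{Notations and preliminaries}\label{sec:prel}

\subsection{$\Z^*$-graded manifolds}

We use the conventions of \cite{KS,KLS}. Manifolds are smooth, Hausdorff and second countable. Dimensions and ranks may vary between connected components, but are bounded for each manifold and each bundle.

A $\Z^*$-graded manifold $M=(M_0,\cO)$ has canonical vector bundles $(E_i)_{i\neq0}$ over its base $M_0$, and infinitely many of them may be non-zero. It admits a \emph{splitting} \cite{KS}. In a splitting, sections of $E_i^*$ are generators of degree $-i$, and a function of a given degree is any formal series of that degree in the generators. A monomial has degree $\deg_+-\deg_-$, where $\deg_+$ comes from its generators of positive degree and $\deg_-$ from those of negative degree. Each bidegree is the space of sections of a bundle of finite rank. The ideal $F^n\cO$ consists of the series with $\deg_-\geq n$, and all maps and vector fields are continuous for this filtration. The manifold is \emph{positively graded} if $E_i=0$ for $i>0$.

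Let $\cI$ be the ideal of the base. Reduction modulo $\cI$ gives the value $F(x)$ of a function at $x\in M_0$, and the base vector field $\underline Y$ of a vector field $Y$ of degree $0$. Open subsets of $M$ are those of $M_0$. A morphism of graded manifolds will be called a \emph{graded map}. It is an \emph{embedding} if it embeds the base and is injective on every $E_i$, and an \emph{open embedding} if it is an isomorphism onto an open subset.

Given a splitting and a graded bundle $V=\oplus_{i\in\Z}V_i$ over $M_0$, we write $M\times_{M_0}V$ for the graded manifold with base $V_0$ obtained by adding the sections of $V_i^*$ as coordinates of degree $-i$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item A graded map which is a diffeomorphism on the bases and an isomorphism on every $E_i$ is invertible.
\item A time-dependent vector field $Y_t$ of degree $0$ has a flow $\psi_t$, with $\frac{d}{dt}\psi_t^*=\psi_t^*Y_t$, wherever $\underline Y_t$ has one.
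\item Let $j\colon M\to P$ be an embedding. For some splitting of $M$ and some graded bundle $\nu$, a neighborhood of $j(M_0)$ in $P$ is isomorphic to $M\times_{M_0}\nu$, with $j$ as zero section.
\end{enumerate}
\end{lemma}

\begin{proof}
In each degree, $F^n\cO/F^{n+1}\cO$ is the space of sections of a bundle of finite rank. The map in (1) acts on it by a bundle map, which is triangular for the polynomial degree and has invertible diagonal. The vector field in (2) acts on it as a linear vector field over $\underline Y_t$, so the flow equation is a triangular system of linear transport equations. Both statements follow by induction on $n$ and completeness.

For (3), a splitting of $P$ and an ordinary tubular neighborhood identify $P$, near $M_0$, with a graded bundle $G\to M_0$. The composite $M\to G\to M_0$ makes $\cO_M$ a $C^\infty(M_0)$-algebra. Lift the projective modules $\Gamma(E_i^*)$ linearly to $\cI$. By (1) this is a splitting of $M$, in which $j$ is a map over $M_0$. Let $\nu$ be a complement of $\oplus E_i$ in $G$. By (1) again, $(p,v)\mapsto j(p)+v$ is an isomorphism $M\times_{M_0}\nu\to G$.
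\end{proof}

\subsection{$Q$-manifolds near their zero locus}

A $Q$-manifold is a $\Z^*$-graded manifold with a vector field $Q$ of degree $1$ such that $Q^2=0$. Its \emph{curvature} $\kappa\in\Gamma(E_1)$ is defined by $Q\alpha\equiv\langle\kappa,\alpha\rangle$ modulo $\cI$, for $\alpha\in\Gamma(E_1^*)$. Its \emph{zero locus} is
$$Z(M)=\{\kappa=0\}=\{x\in M_0 \mid (QF)(x)=0\text{ for all }F\}.$$
At $x\in Z(M)$, the linear part of $Q$ gives the \emph{tangent complex}
$$T_xM:\qquad\cdots\to E_{-2}|_x\to E_{-1}|_x\to T_xM_0\to E_1|_x\to E_2|_x\to\cdots.$$
Graded maps commuting with $Q$ preserve zero loci and induce chain maps of tangent complexes.

Away from $Z(M)$, the vector field $Q$ is a contraction with $\kappa$ in a suitable splitting \cite[Proposition 2.3]{KLS}. We therefore work with germs. \emph{A morphism $M\to N$ is a germ along $Z(M)$ of a graded map commuting with $Q$.} Isomorphisms and open embeddings of $Q$-manifolds are germs too. A representative is always defined on one neighborhood for all degrees. If $M$ is positively graded, then $Z(M)=M_0$ and germs are global maps.

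A \emph{homotopy} from $f_0$ to $f_1$ is a morphism $H\colon M\times T[1]\R\to N$ restricting to $f_0,f_1$ at $t=0,1$, as in \cite{LR,JM}. Only $t\in[0,1]$ matters. Write $H^*=f_t^*+dt\,\xi_t$. Then the $f_t$ are morphisms, $\xi_t$ is a derivation of degree $-1$ along $f_t$, and
\begin{equation}\label{eq:homotopy}
\tfrac{d}{dt}f_t^*=Q\xi_t+\xi_tQ .
\end{equation}
Homotopy is an equivalence relation compatible with composition.

Let $X_t$ be a vector field of degree $-1$ on $N$. The flow $\psi_t$ of $[Q,X_t]$ commutes with $Q$. If $(f_t,\xi_t)$ satisfies \eqref{eq:homotopy}, then differentiation shows that so does
\begin{equation}\label{eq:gauge}
\Bigl(\psi_t^{-1}f_t,\ \ (\xi_t-f_t^*X_t)(\psi_t^*)^{-1}\Bigr).
\end{equation}

\subsection{Leaves and weak equivalences}\label{sec:leaves}

Fix a splitting. For $e\in\Gamma(E_{-1})$, let $\mathfrak i_e$ be the contraction with $e$, and let $\rho(e)$ be the base vector field of $[Q,\mathfrak i_e]$. On $Z(M)$, the anchor $\rho$ is, up to sign, a differential of the tangent complex.

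Consider the base vector fields of all the $[Q,X]$, with $X$ local of degree $-1$. This family and $Z(M)$ are invariant under the flows of the family. By the orbit theorem \cite{St,Su}, its orbits are immersed submanifolds, and a smooth map with image in an orbit is smooth as a map into it. By invariance, the orbit through $x\in Z(M)$ has tangent space $\rho(E_{-1}|_x)$. We call the orbits in $Z(M)$ the \emph{leaves}. Their disjoint union, each leaf having its manifold topology, is denoted by $\cL(M)$. The leaves of an open subset $U$ are the components of the sets $U\cap L$.

Choose $e_1,\dots,e_r\in\Gamma(E_{-1})$ spanning every fibre, and rescale them so that the $\rho(e_i)$ are bounded for a complete Riemannian metric. For a \emph{control} $u$ in the Banach space $\cB=C^0([0,1],\R^r)$, let $\gamma_{x,u}$ be the solution on $[0,1]$ of
\begin{equation}\label{eq:control}
\dot\gamma=\textstyle\sum_i u_i(t)\,\rho(e_i)(\gamma),\qquad\gamma(0)=x .
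\end{equation}
This equation restricts to each leaf, so by uniqueness $\gamma_{x,u}$ stays in the leaf of $x\in Z(M)$. Conversely, every $C^1$ path in a leaf solves \eqref{eq:control} for some $u$. Since tangent maps are chain maps, a morphism $f$ sends such solutions to solutions. It therefore induces a smooth map $\cL(f)$.

\begin{deff}
A morphism $f\colon M\to N$ is a \emph{weak equivalence} if
\begin{enumerate}
\item $T_xf\colon T_xM\to T_{f(x)}N$ is a quasi-isomorphism for all $x\in Z(M)$;
\item $\cL(f)$ is a weak homotopy equivalence, that is, $f$ is bijective on the sets of leaves and is a homotopy equivalence on each leaf.
\end{enumerate}
\end{deff}

\begin{lemma}\label{lem:easy}
Homotopy equivalences are weak equivalences.
\end{lemma}

\begin{proof}
Let $(f_t,\xi_t)$ be a homotopy. The leaves of $M\times T[1]\R$ are the $L\times\R$, so $\cL(f_0)$ and $\cL(f_1)$ are homotopic.

Fix $x\in Z(M)$. The value of $\xi_t$ at $x$ lies in $E_{-1}|_{f_t(x)}$, so it is the value at $f_t(x)$ of some $X_t=\sum u_i(t)\mathfrak i_{e_i}$ on $N$. After the modification \eqref{eq:gauge}, all the functions $\xi_tF$ vanish at $x$. By \eqref{eq:homotopy}, $f_t(x)$ is then constant, and $\int_0^1\xi_t\,dt$ induces a chain homotopy between the two cotangent maps. Hence $T_xf_0$ is a quasi-isomorphism if and only if $T_xf_1$ is.

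Now let $g$ be a homotopy inverse of $f$. Then $\cL(g)$ is a homotopy inverse of $\cL(f)$. Moreover $T_{f(x)}g\circ T_xf$ and $T_{gf(x)}f\circ T_{f(x)}g$ are quasi-isomorphisms. So $T_{f(x)}g$ is one, and so is $T_xf$.
\end{proof}

\subsection{Contractible pairs}

Let $V$ be a graded bundle over the base of a split $Q$-manifold $M$. For each local frame $(w^a)$ of $V^*$, add to $M$ the coordinates $w^a$ and $Qw^a$. Under a change of frame $w'=gw$, glue by $Qw'=Q(g)w+g\,Qw$.

\begin{deff}
The resulting $Q$-manifold $M\langle V\rangle$ is a \emph{stabilization} of $M$. Two $Q$-manifolds are \emph{stably isomorphic} if they have isomorphic stabilizations. The bundle $V$ need only be defined near $Z(M)$.
\end{deff}

For a trivial bundle with fibre $W$ we get $M\times T[1]W$. In general, $M\langle V\rangle$ has base $V_0\oplus V_1$, zero locus $V_0|_{Z(M)}$, and canonical bundles $E_i\oplus V_i\oplus V_{i+1}$. It has a \emph{universal property}: morphisms $R\to M\langle V\rangle$ are morphisms $R\to M$ together with a lift to a graded map $R\to M\times_{M_0}V$.

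We write $\pi$ for the projection to $M$, $z$ for the zero section, $m_t$ for the fibrewise scalings and $\cE$ for their Euler vector field. The vertical vector field $h$ with $h(w^a)=0$ and $h(Qw^a)=w^a$ is globally defined, and $[Q,h]=\cE$. The rule $w^a\mapsto tw^a$ makes $(m_t)$ a homotopy from $z\pi$ to the identity, stationary on the zero section. Thus $z$ and $\pi$ are homotopy equivalences. A subset is \emph{star-shaped} if it is stable under $m_t$ for $t\in[0,1]$.

\section{Tubular neighborhoods of $Q$-submanifolds}\label{sec:tubes}

\subsection{Existence of tubes}

A \emph{tube} around a morphism $j\colon M\to P$ is an open embedding $a\colon M\langle V\rangle\to P$ with $az=j$.

\begin{prop}\label{prop:tube}
Let $j\colon M\to P$ be an embedding of $Q$-manifolds whose normal complexes $T_{j(x)}P/T_xM$, $x\in Z(M)$, are exact. Assume one of the following:
\begin{enumerate}
\item[(a)] the curvature of $M$ is zero;
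\item[(b)] $P$ has finitely many non-zero bundles $E_i$;
\item[(c)] every differential of every normal complex has rank $>\dim M_0$.
\end{enumerate}
Then there is a tube around $j$.
\end{prop}

We begin with the linear case. When infinitely many degrees occur, each degree may be well behaved only on its own neighborhood of $Z(M)$. The following lemma uses the curvature to obtain a single neighborhood.

\begin{lemma}\label{lem:linear}
Under the hypotheses of Proposition \ref{prop:tube}, suppose that $P=M\times_{M_0}\nu$, that $j$ is the zero section and that $Q$ commutes with the scalings. Then $P$ is linearly isomorphic to some $M\langle V\rangle$ over a neighborhood of $Z=Z(M)$.
\end{lemma}

\begin{proof}
Let $G^k=\nu_{-k}^*$ be the bundle of fibre coordinates of degree $k$. For $s\in\Gamma(G^k)$, the function $Qs$ is linear in these coordinates. Reducing its coefficients modulo the ideal $\cI$ of $M_0$ gives a bundle map $d\colon G^k\to G^{k+1}$. On $Z$, $(G,d)$ is the dual of the normal complex, so it is exact and $d$ has locally constant rank there. Hence there are a neighborhood $O$ of $Z$ and a subbundle $S^0\subset G^0|_O$ complementary to $\ker d$ along $Z$. Discard the components of $O$ that miss $Z$.

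We construct over $O$ subbundles $S^k\subset G^k$, complementary to $\ker d$ along $Z$, and bundle maps $D\colon S^k\to G^{k+1}$, each equal to $d$ near $Z$, such that
\begin{equation}\label{eq:split}
G^{k+1}=S^{k+1}\oplus DS^k\qquad(k\in\Z).
\end{equation}
Consider case (c) first.

Suppose that $S^k$ is given, with $k\geq0$. Near $Z$, the map $d|_{S^k}$ is injective, with cokernel of rank $>\dim M_0$. By transversality it can be modified, away from a neighborhood of $Z$, into a map $D$ which is injective on all of $O$. Let $S^{k+1}$ be a complement of $DS^k$. Along $Z$ we have $DS^k=\operatorname{im}d=\ker d$, as required.

Suppose that $S^{k+1}$ is given, with $k<0$. Near $Z$, the map $G^k\to G^{k+1}/S^{k+1}$ induced by $d$ is onto, with kernel of rank $>\dim M_0$. Along $Z$ this kernel is $\ker d$. Modify $d$, away from a neighborhood of $Z$, into a map $D$ for which the induced map is onto on all of $O$. Let $S^k$ be a complement of the kernel of the induced map.

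In case (b), shrink $O$ at each of the finitely many steps instead of modifying $d$. In case (a), $O=Z$ and we take $D=d$.

Choose a metric on $E_1$ and let $\alpha\in\Gamma(E_1^*)$ be dual to $\kappa$, so that $Q\alpha\equiv|\kappa|^2$ modulo $\cI$. In each degree $D-d$ vanishes near $Z$, so $D-d=|\kappa|^2\beta$ for a smooth bundle map $\beta$. For $s\in\Gamma(S^k)$ set $\sigma(s)=s+\alpha\,\beta(s)$, a linear function of degree $k$. With coefficients reduced modulo $\cI$,
$$\sigma(s)\equiv s,\qquad Q\sigma(s)\equiv ds+|\kappa|^2\beta(s)=Ds .$$
Put $V_{-k}=(S^k)^*$. By the universal property, $\sigma$ defines a linear morphism $P|_O\to M\langle V\rangle$. It is invertible by \eqref{eq:split} and Lemma \ref{lem:basic}(1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tube}]
By Lemma \ref{lem:basic}(3) we may take $P=M\times_{M_0}\nu$ and $j=z$. For $t\neq0$ put $Q_t=m_t^*Q(m_t^*)^{-1}$. Since $Q$ preserves the ideal of the zero section, Hadamard's lemma shows that $Q_t$ extends smoothly to $t=0$. The limit $Q_0$ is homological, commutes with the scalings and has the same normal complexes as $Q$. By Lemma \ref{lem:linear}, after shrinking $M$ we may identify $(P,Q_0)$ with $M\langle V\rangle$. In particular $[Q_0,h]=\cE$.

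The vector field
$$Y_t=\bigl[t^{-1}(Q_t-Q_0),h\bigr]=t^{-1}\bigl([Q_t,h]-\cE\bigr)$$
is smooth at $t=0$. It satisfies $z^*Y_t=0$, because $z^*Q_t=z^*Q_0$ and $z^*h=0$. Its flow $\psi_t$ is thus defined for $t\in[0,1]$ near the zero section, which it fixes. Since $[Q_t,h]$ commutes with $Q_t$,
$$\tfrac{d}{dt}Q_t=t^{-1}[\cE,Q_t]=-[Y_t,Q_t].$$
So $\psi_t^*Q_t(\psi_t^*)^{-1}$ is constant. Therefore $\psi_1$ is an open embedding, commuting with the homological vector fields, of a neighborhood of the zero section of $M\langle V\rangle$ into $(P,Q)$.

It remains to shrink $M\langle V\rangle$ into this neighborhood. Take a metric on $V_0$ and a positive function $\varepsilon$ on $M_0$. Consider the self-map of $M\times_{M_0}V$ given by $w\mapsto\varepsilon w/\sqrt{1+|w|^2}$ on $V_0$ and by the identity on the other $V_i$. By the universal property, it induces an open embedding of $M\langle V\rangle$ into itself which fixes $z$. For small $\varepsilon$, it sends the zero locus into the domain of $\psi_1$. Its composite with $\psi_1$ is a tube.
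\end{proof}

\begin{rem}
The second half of this construction adapts the use of Euler-like vector fields by Bursztyn, Lima and Meinrenken \cite{BLM}. For non-positively graded manifolds of finite amplitude, related contractibility results for acyclic dg vector bundles are in \cite[Section 2]{CJ}.
\end{rem}

\subsection{Uniqueness of tubes on compact sets}

\begin{prop}\label{prop:unique}
Let $T=M\langle V\rangle$, and let $K\subset Z(T)$ be compact and star-shaped. Let $\varphi$ be an open embedding, commuting with $Q$, of a neighborhood of $K\cup z(Z(M))$ into $T$, such that $\varphi z=z$. Then there is an automorphism $\theta$ of $T$ such that $\theta z=z$ and $\theta=\varphi$ near $K$.
\end{prop}

\begin{proof}
After shrinking $M$, we may assume that the domain $U$ of $\varphi$ is a star-shaped neighborhood of the whole zero section. For $t\in(0,1]$, the maps $\varphi_t=m_t^{-1}\varphi\,m_t$ are open embeddings $U\to T$ which fix $z$. By Hadamard's lemma the family extends smoothly to $t=0$. The limit $\varphi_0$ is the linear part of $\varphi$, which is an automorphism of $T$ by Lemma \ref{lem:basic}(1).

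The maps $\pi\varphi_t=\pi\varphi\,m_t$ form a homotopy with values in $M$, stationary on the zero section. Lift its $dt$-component horizontally to $M\times_{M_0}V$, using a connection on $V$. The universal property then gives a homotopy $(\varphi_t,\xi_t)$ with values in $T$, and $z^*\xi_t=0$.

The vector field $(\varphi_t^*)^{-1}\xi_t$ is defined on the open subset $\bigcup_t\varphi_t(U)\times\{t\}$ of $T_0\times[0,1]$. Multiply it by a function with compact support in this subset, equal to $1$ near $\bigcup_t\varphi_t(K)\times\{t\}$. We obtain a compactly supported $X_t$ with $z^*X_t=0$, and with $\varphi_t^*X_t=\xi_t$ near $K$. The flow $\psi_t$ of $[Q,X_t]$ fixes $z$. By \eqref{eq:gauge} and \eqref{eq:homotopy}, $\psi_t^{-1}\varphi_t$ is independent of $t$ near $K$. Take $\theta=\psi_1\varphi_0$.
\end{proof}

\section{The normal form of a weak equivalence}\label{sec:main}

We can now state the main result.

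\begin{theorem}\label{thm:main}
For a morphism $f\colon M\to N$ of $\Z^*$-graded $Q$-manifolds, the following are equivalent.
\begin{enumerate}
\item[(i)] $f$ is a weak equivalence.
\item[(ii)] $f$ is a homotopy equivalence.
\item[(iii)] There are a graded bundle $V$, a graded vector space $W$, both of finite rank in each degree, and an isomorphism
$$\Phi\colon M\langle V\rangle\xrightarrow{\ \cong\ }N\times T[1]W\qquad\text{such that}\qquad f=\pr_N\circ\Phi\circ z .$$
\end{enumerate}
If $M$ and $N$ involve finitely many degrees, $V$ and $W$ can be chosen in finitely many degrees. If $M$ and $N$ are positively graded, $\Phi$ can be chosen to be a global isomorphism of positively graded $Q$-manifolds.
\end{theorem}

Proposition \ref{prop:tube} will embed a stabilization of $M$ as an open subset of a stabilization of $N$. The three lemmas below enlarge this subset until it contains the whole zero locus. The first one is the only place where the topology of the leaves is used. It rests on a lemma of Weiss \cite[Lemma 2.2]{We}: \emph{a Serre microfibration with weakly contractible fibres is a Serre fibration}. A Serre microfibration is a map along which homotopies of discs can be lifted for a short time.

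In the first two lemmas, $P$ is a split $Q$-manifold, $P_0$ is embedded as a closed submanifold of $\R^k$, and controls refer to equation \eqref{eq:control} on $P$.

\begin{lemma}\label{lem:select}
Let $U\subset P_0$ be open, and suppose that $U\cap L\to L$ is a weak homotopy equivalence for every leaf $L$ of $P$. Let $A\subset U$ be closed in $P_0$. Then there is a smooth map $u\colon\R^k\times[0,1]\to\R^r$, vanishing on $A'\times[0,1]$ for a neighborhood $A'$ of $A$, such that
$$\gamma_{x,u(x,\cdot)}(1)\in U\qquad\text{for all }x\in Z(P).$$
\end{lemma}

\begin{proof}
Consider
$$\Omega=\{(x,u)\in\R^k\times\cB\mid x\notin Z(P)\ \text{ or }\ \gamma_{x,u}(1)\in U\}.$$
Its complement is closed, so $\Omega$ is open and $\Omega\to\R^k$ is a Serre microfibration. We claim that its fibres $\Omega_x$ are weakly contractible. If $x\notin Z(P)$, then $\Omega_x=\cB$.

Let $x$ belong to a leaf $L$, and let $\Pi$ be the space of $C^1$ paths in $L$ from $x$ to $U\cap L$. The map $u\mapsto\gamma_{x,u}$ is continuous from $\Omega_x$ to $\Pi$. Choose a right inverse $s$ of the bundle surjection $L\times\R^r\to TL$ defined by the $\rho(e_i)$. Then $\gamma\mapsto s(\dot\gamma)$ is a continuous section $\Pi\to\Omega_x$. The controls with a given trajectory form a convex set, so $\Omega_x$ deformation retracts onto the image of this section. By smoothing of paths, $\Pi$ is weakly equivalent to the homotopy fibre of $U\cap L\to L$, which is weakly contractible. This proves the claim.

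By Weiss's lemma, $\Omega\to\R^k$ is a Serre fibration with weakly contractible fibres. Any section over a subcomplex of a triangulation of $\R^k$ therefore extends to $\R^k$. The control $u=0$ is a section over a neighborhood of $A$, so there is a continuous global section which vanishes near $A$. As $\Omega$ is open, we can approximate it by a section of the form $\sum_\alpha\chi_\alpha(x)u_\alpha(t)$ which still vanishes near $A$. Here $(\chi_\alpha)$ is a smooth partition of unity and the $u_\alpha$ are polynomials.
\end{proof}

\begin{lemma}\label{lem:engulf}
Let $j\colon M\to P$ be a weak equivalence such that $j(Z(M))$ is closed, and let $a\colon T\to P$ be a tube around $j$. Put
$$P'=P\times T[1]\R^k,\qquad T'=T\times T[1]\R^k,\qquad j'=(j,0).$$
Then every compact subset of $Z(P')$ lies in the image of some tube $T'\to P'$ around $j'$.
\end{lemma}

\begin{proof}
Since $j=az$ and $z$ are weak equivalences, $\cL(a)$ is a weak homotopy equivalence. So Lemma \ref{lem:select} applies to the image $U$ of $a$ and to $A=j(Z(M))$. Let $u$ be the map it provides, let $c$ be the coordinate on $\R^k$, and set
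$$X_t=\textstyle\sum_iu_i(c,t)\,\mathfrak i_{e_i}\qquad\text{on }P'.$$
The base vector field of $[Q,X_t]$ is $\sum u_i(c,t)\rho(e_i)$. Its flow fixes $c$ and exists on $[0,1]$. So the time-one flow of $[Q,X_t]$ is an automorphism $\psi$ of $P'$, with base map
$$(x,c)\longmapsto\bigl(\gamma_{x,u(c,\cdot)}(1),\,c\bigr).$$

Let $\iota\colon P_0\to\R^k$ be the inclusion. The translation $c\mapsto c+\iota$ defines an automorphism $\tau$ of $P'$ over $P$. The automorphism $\chi=\tau^{-1}\psi\tau$ is the identity near $A\times\{0\}$, because $u$ vanishes near $A$. It sends $Z(P)\times\{0\}$ into $U\times\R^k$.

Let $C\subset Z(P')$ be compact, and let $\mu_s$ be the scaling of the factor $T[1]\R^k$. For small $s>0$ we have $\chi\mu_s(C)\subset U\times\R^k$. Both $\chi$ and $\mu_s$ fix $j'$. Hence $(\chi\mu_s)^{-1}\circ(a\times\id)$ is a tube around $j'$ whose image contains $C$.
\end{proof}

The last lemma follows the monotone union arguments of Brown \cite{Br} and Mazur \cite{Maz}.

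\begin{lemma}\label{lem:exhaust}
Let $T=M\langle V\rangle$ and $j\colon M\to P$. If every compact subset of $Z(P)$ lies in the image of some tube $T\to P$ around $j$, then one of these tubes is an isomorphism.
\end{lemma}

\begin{proof}
Exhaust $Z(P)$ by compact sets $C_n$, each a neighborhood of the previous one in $Z(P)$. We construct tubes $a_n$, and star-shaped compact sets $K_n$ exhausting $Z(T)$ in the same sense, such that
$$a_n(K_n)\supset C_n,\qquad a_{n+1}=a_n\ \text{ near }K_n .$$
The hypothesis gives $a_1$ and $K_1$. Given $a_n$ and $K_n$, choose a tube $b$ whose image contains $a_n(K_n)\cup C_{n+1}$. Proposition \ref{prop:unique}, applied to $b^{-1}a_n$ and $K_n$, gives an automorphism $\theta$. Put $a_{n+1}=b\theta$. This tube agrees with $a_n$ near $K_n$, and $a_{n+1}(Z(T))=b(Z(T))\supset C_{n+1}$. Take $K_{n+1}$ large enough.

The germs of the $a_n$ are eventually constant, locally along $Z(T)$. Those of the $a_n^{-1}$ are eventually constant, locally along $Z(P)$. The limits are sections of sheaves of maps over these two closed sets. A section of a sheaf over a closed subset of a paracompact space extends to a neighborhood \cite[II.3.3.1]{Go}. We obtain mutually inverse morphisms $a\colon T\to P$ and $P\to T$, and $az=j$.
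\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The maps $z$ and $\pr_N$ are homotopy equivalences, so (iii) implies (ii). By Lemma \ref{lem:easy}, (ii) implies (i).

Assume (i), and shrink $M$ so that $f$ is defined everywhere. Choose a closed embedding of $M_0$ in a vector space $W_0$, and injections of the $E_i$ into trivial bundles with fibres $W_i$. With a splitting, these give an embedding $M\to W$, hence an embedding of $Q$-manifolds $e\colon M\to T[1]W$. Then
$$j=(f,e)\colon M\longrightarrow P=N\times T[1]W$$
is an embedding with closed image. It is a weak equivalence, because $f=\pr_N\,j$ and $\pr_N$ are. In particular its normal complexes are exact.

If $M$ and $N$ are positively graded, take $W_i=0$ for $i>0$. If they involve finitely many degrees, take $W$ finite-dimensional. Otherwise, enlarge every $W_i$ by a summand of dimension $\dim M_0+1$, on which $e$ has zero component. This adds to the normal complexes an exact complex whose differentials have that rank. Thus (a), (b) or (c) of Proposition \ref{prop:tube} holds, and there is a tube $M\langle V\rangle\to P$ around $j$.

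Lemmas \ref{lem:engulf} and \ref{lem:exhaust} now give an isomorphism
$$\Phi\colon M\langle V\oplus\R^k\rangle\to N\times T[1](W\oplus\R^k),\qquad\Phi z=(f,e,0).$$
This is (iii). The last two assertions follow from the choice of $W$, since $V_i$ is a summand of the normal bundle $\nu_i$.
\end{proof}

\begin{cor}\label{cor:objects}
Two $\Z^*$-graded $Q$-manifolds are connected by a chain of weak equivalences if and only if they are homotopy equivalent, and if and only if they are stably isomorphic.
\end{cor}

\begin{rem}
Grigoriev and Kotov \cite{GK} call \emph{equivalent reduction} a locally trivial $Q$-bundle with fibre $T[1]W$ that admits a section. Grigoriev and Rudinsky \cite[Section 3.4]{GR} regard the relation generated by these reductions as restrictive, compared with homotopy equivalence. Equivalent reductions are weak equivalences, and stabilizations are equivalent reductions. For germs along zero loci, in finite rank in each degree, the two relations therefore coincide, and two reductions always suffice.
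\end{rem}

\section{Koszul--Tate resolutions and truncations}\label{sec:KT}

\subsection{Truncations along the zero locus}

Theorem \ref{thm:main} starts from a morphism. We now produce morphisms from data on the zero locus.

In a splitting, call \emph{weight} of an operator the amount by which it raises $\deg_+$. Graded maps and vector fields of positive degree have components of non-negative weight only. The weight $0$ component $\delta$ of $Q$ is the differential of the \emph{negative part} $\cO_-$, the algebra of functions with $\deg_+=0$, extended by zero on the positive generators. It is $C^\infty(M_0)$-linear. For $n\geq0$, consider the $Q$-stable ideal
$$\cJ_n=F^{n+1}\cO+Q(F^{n+1}\cO)=F^{n+1}\cO+\delta(F^{n+1}\cO).$$

\begin{deff}
The \emph{$n$-th truncation} of $M$ is $M_{\leq n}=(\cO/\cJ_n,Q)$. We say that $M$, or $\delta$, is \emph{$n$-bounded} if $H^{-i}(\cO_-,\delta)=0$ for all $i>n$.
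\end{deff}

Thus $0$-bounded means that the negative part is a Koszul--Tate resolution, and $M_{\leq0}$ is the zero locus $NQ$-variety $(\cK_+,Q_+)$ of \cite{KLS}. If $M$ is $n$-bounded, then $\cJ_n$ is $\delta$-acyclic, since it is obtained by tensoring the exact complex $\cdots\to(\cO_-)_{-n-1}\to\delta(\cO_-)_{-n-1}\to0$ with vector bundles. By partitions of unity, the same holds on every open subset.

Differentials and morphisms of truncations are always understood to be smooth. Precisely, a morphism $M_{\leq n}\to N_{\leq n}$ is the class modulo $\cJ_n$ of a germ along $Z(M)$ of a graded map $\phi$ with $Q\phi^*\equiv\phi^*Q$ modulo $\cJ_n$. Homotopy is the relation generated by the morphisms $(M\times T[1]\R)_{\leq n}\to N_{\leq n}$.

\begin{rem}
For $n=0$, these morphisms are exactly the morphisms of differential graded algebras $\cK_+(N)\to\cK_+(M)$ which are morphisms of $C^\infty$-rings in degree $0$. So they do not depend on the ambient manifolds or on the resolutions. To represent such a morphism, lift the coordinates of a closed embedding $N_0\subset\R^k$ and retract onto $N_0$. Then lift the positive generators by projectivity, and send the negative ones to $0$.
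\end{rem}

An \emph{extension} of $\delta$ is a vector field of degree $1$ whose weight $0$ component is $\delta$. Congruences below are modulo $\cJ_n$.

\begin{theorem}\label{thm:trunc}
Let $n\geq0$.
\begin{enumerate}
\item Let $\delta$ be $n$-bounded. Every extension $\tilde Q$ with $\tilde Q^2\equiv0$ is congruent to a homological extension. Two congruent homological extensions are conjugate by a global diffeomorphism which induces the identity on $\cO_-$ and on $\cO/\cJ_n$.
\item If $\delta$ is not $n$-bounded, then for suitable bundles $(E_{-i})_{i\geq1}$ it has two congruent homological extensions which are not conjugate.
\item If $M$ is $n$-bounded and $N$ is arbitrary, truncation is a bijection from homotopy classes of morphisms $M\to N$ to homotopy classes of morphisms $M_{\leq n}\to N_{\leq n}$.
\item Two $n$-bounded $Q$-manifolds are stably isomorphic if and only if their $n$-th truncations are homotopy equivalent.
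\end{enumerate}
\end{theorem}

For $n=0$, item (1) is \cite[Theorem 3.20]{KLS}, and item (2) shows that its Koszul--Tate hypothesis is necessary. Items (1) and (3) use the same method of homological perturbation as \cite{KLS}. Item (4) needs Theorem \ref{thm:main}.

We first note that \emph{every $Q$-manifold $N$ is a retract of one with global coordinates}. Indeed, let $V_0$ be the normal bundle of $N_0$ in a Euclidean space and let $V_1=0$. Choose the other $V_i$ successively so that all the $E_i\oplus V_i\oplus V_{i+1}$, $i\neq0$, are trivial. Then $N\langle V\rangle$ has trivial canonical bundles over an open subset of a Euclidean space.

\begin{lemma}\label{lem:lift}
Let $R$ be a split $Q$-manifold. Let $\cJ\subset\cO(R)$ be a $Q$-stable and $\delta$-acyclic ideal which, in each degree, is the product of its bihomogeneous components. Every graded map $\phi\colon R\to N$ that commutes with $Q$ modulo $\cJ$ is congruent modulo $\cJ$ to one that commutes with $Q$. If the weight $0$ component of $\phi$ commutes with $\delta$, it can be left unchanged.
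\end{lemma}

\begin{proof}
We may assume that $N$ has global coordinates $y$. The error $\epsilon=Q\phi^*-\phi^*Q$ is a derivation along $\phi$ with values in $\cJ$, and $Q\epsilon+\epsilon Q=0$. Suppose that its components of weight $<k$ vanish. Then its component $\epsilon_k$ of weight $k$ is a derivation along the weight $0$ component of $\phi$, and $\delta\epsilon_k+\epsilon_k\delta=0$.

Treat the coordinates in order of increasing $\deg_-$. Suppose that $\epsilon_k$ vanishes on those with $\deg_-$ smaller than $\deg_-y$. The function $\delta y$ involves only such coordinates, so $\delta\epsilon_ky=-\epsilon_k\delta y=0$. Hence $\epsilon_ky=\delta b$, where $b\in\cJ$ has the degree of $y$ and $\deg_+b=\deg_+y+k$. Replace $\phi^*y$ by $\phi^*y-b$. This kills $\epsilon_ky$. It affects neither the lower weights of $\epsilon$ nor the values of $\epsilon_k$ on the coordinates already treated. The new error still has values in $\cJ$.

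If $k=0$ and $\deg y\geq0$, then $\epsilon_ky=0$ for degree reasons, so the base map is never changed. Each coordinate is corrected once for each $k$, and the corrections converge. If $\epsilon_0=0$, none of them has weight $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trunc}]
(1) The ideal $\cJ_n=F^{n+1}\cO+\tilde QF^{n+1}\cO$ is stable under $\tilde Q$, because $\tilde Q^2\equiv0$. Let $\epsilon_k$ be the component of lowest weight of $\tilde Q^2$. Then $k\geq1$, and $[\tilde Q,\tilde Q^2]=0$ gives $[\delta,\epsilon_k]=0$. In a chart, solve
$$\delta(\zeta y)=\epsilon_ky-\zeta(\delta y)$$
for $\zeta y\in\cJ_n$, by induction on $\deg_-y$. This is possible because the right-hand side is a $\delta$-cocycle in $\cJ_n$. We get a vector field $\zeta$ of degree $1$ and weight $k$, with values in $\cJ_n$, such that $[\delta,\zeta]=\epsilon_k$. As $\delta$ is $C^\infty(M_0)$-linear, these local solutions glue by a partition of unity. The square of $\tilde Q-\zeta$ has values in $\cJ_n$ and weights $>k$. Iterating gives a homological extension.

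For uniqueness, apply Lemma \ref{lem:lift} to the identity map, with $\cJ=\cJ_n$. The resulting map has weight $0$ component the identity. So it is invertible and induces the identity on $\cO_-$.

(2) Let $c\in\cO_-$ be a non-exact cocycle of degree $-i<-n$. Add two generators $\eta$ and $\lambda$, of degrees $1$ and $i+2$. The extensions $\delta$ and $Q=\delta+c\lambda\,\partial/\partial\eta$ are homological and congruent. Suppose that a diffeomorphism $\phi$ satisfies $\phi^*Q=\delta\phi^*$. Then $\phi^*(c\lambda)$ is $\delta$-exact. Since $\eta^2=0$, its component with $\deg_+=i+2$ is $g\,\phi_0^*(c)\lambda$. Here $g\in C^\infty(M_0)$ is nowhere zero and $\phi_0^*$ is an automorphism of $(\cO_-,\delta)$. So $c$ is exact, a contradiction.

(3) Surjectivity is Lemma \ref{lem:lift} with $\cJ=\cJ_n$.

For injectivity, we first check that $R=M\times T[1]\R$ is $n$-bounded. Its negative part is $C^\infty(\R,\cO_-)$. For $i>n$, the map $\delta$ from $(\cO_-)_{-i-1}$ to the cocycles of degree $-i$ is a surjection of Fr\'echet spaces. Smooth curves lift along such surjections, because $C^\infty(\R,\cdot)$ is the completed projective tensor product with $C^\infty(\R)$ \cite[Chapters 43, 44, 50]{Tr}. So $R$ is $n$-bounded, and homotopies of truncations lift by Lemma \ref{lem:lift}.

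It remains to show that two congruent morphisms $f_0,f_1\colon M\to N$ are homotopic. We may assume that $N$ has global coordinates $y$. Take a smooth function $\chi\colon\R\to[0,1]$ with $\chi(0)=0$ and $\chi(1)=1$, and set
$$\phi^*y=(1-\chi(t))\,f_0^*y+\chi(t)\,f_1^*y .$$
The base maps of $f_0$ and $f_1$ agree on $Z(M)$, so this defines a graded map $R\to N$ after shrinking $M$. By Hadamard's lemma it is congruent to $f_0\circ\pr_M$. Its error $Q\phi^*-\phi^*Q$ therefore has values in the kernel $\cJ$ of the restriction to $t=0,1$,
$$\cJ_n(R)\longrightarrow\cJ_n(M)\oplus\cJ_n(M).$$
This restriction is a surjection of $\delta$-acyclic complexes, so $\cJ$ is $\delta$-acyclic. Lemma \ref{lem:lift} corrects $\phi$ into a homotopy from $f_0$ to $f_1$.

(4) By (3), the truncations are homotopy equivalent if and only if the $Q$-manifolds are. Apply Corollary \ref{cor:objects}.
\end{proof}

\begin{cor}
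Two $Q$-manifolds with Koszul--Tate negative parts are stably isomorphic if and only if their zero locus $NQ$-varieties are homotopy equivalent. In particular, up to stable isomorphism, the $Q$-manifold of \cite[Theorem 3.20]{KLS} depends neither on the resolution nor on the ambient manifold.
\end{cor}

\begin{rem}
For BV and BFV models, independence of the resolution up to stable equivalence is due to Felder and Kazhdan \cite{FK} and to M\"uller-Lennert \cite{ML}. There the underlying classical data are fixed. Here the base and the positive part also vary, and the criterion is necessary and sufficient.
\end{rem}

\subsection{Examples and non-examples}

\begin{example}
Let $f\colon A\to B$ be a morphism of Lie algebroids. Suppose that it induces isomorphisms on the isotropy Lie algebras and on the normal spaces to the leaves, a bijection on the sets of leaves, and a homotopy equivalence on each leaf. Then $f$ is a homotopy equivalence. Since $f$ is injective on the kernel of the anchor, the map $j$ in the proof of Theorem \ref{thm:main} is already an embedding for $W=W_0$, and then $V=V_0$. So there is a vector bundle $p\colon V\to M_0$ such that the pull-back algebroid $p^!A$ is isomorphic to $B\times T\R^l$ for some $l$. This applies in particular to regular foliations, with no hypothesis of compactness or on the holonomy.
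\end{example}

\begin{example}
Neither condition in the definition of a weak equivalence can be dropped. The map $T[1]S^1\to\mathrm{pt}$ satisfies only the first. The map $x\mapsto x^3$ on $\R$, with $Q=0$, satisfies only the second.
\end{example}

\begin{example}
Non-trivial bundles $V$ are needed. The shifted tangent bundles of the circle and of the open M\"obius band are homotopy equivalent. Their products with spaces $T[1]W$ are never isomorphic, since only one of the two zero loci is orientable.
\end{example}

\begin{example}
Germs are needed. Let $M$ have a single coordinate $\eta$, of degree $-1$, with $Q=\partial/\partial\eta$. Its zero locus is empty, so $\emptyset\to M$ is a weak equivalence. There is no globally defined map in the other direction.
\end{example}

\section*{Conclusion / perspectives}

Near its zero locus, a $\Z^*$-graded $Q$-manifold can be changed by a weak equivalence only through adding and removing contractible pairs. When the negative part is $n$-bounded, the stable isomorphism class is captured by the $n$-th truncation, which for $n=0$ is the zero locus $NQ$-variety.

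Our proofs use partitions of unity and the finite rank of each $E_i$. They do not cover holomorphic or algebraic $Q$-varieties, nor the jet bundles of local gauge theories. It would also be useful to know whether $\Phi$ can be made symplectic when $f$ preserves graded symplectic forms.

\end{document}
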